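\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{url}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calHom}{\mathcal{H}\mathrm{om}}
\newcommand{\calExt}{\mathcal{E}\mathrm{xt}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\coh}{\mathrm{coh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
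\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof that splinters in positive characteristic are derived splinters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt proved that splinters and derived splinters coincide among noetherian schemes of characteristic $p$. We give a short proof of this theorem, and of his theorem that finite covers annihilate the higher direct images of the structure sheaf in the derived category, both in full generality. The argument uses only the Zariski topology. It rests on one observation: a monic additive polynomial maps the absolute integral closure of the structure sheaf onto itself with flasque kernel.
\end{abstract}

\maketitle

This paper gives a short proof of the main theorem of \cite{BhattDS}, which compares the following two conditions on a scheme.

\begin{definition}
A noetherian scheme $S$ is a {\em splinter} if $\calO_S \to f_*\calO_X$ has an $\calO_S$-linear retraction whenever $f:X \to S$ is finite and surjective. It is a {\em derived splinter} if $\calO_S \to \R f_*\calO_X$ has a retraction in $\D(\Coh(S))$ whenever $f:X \to S$ is proper and surjective.
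\end{definition}

For complex varieties, the first condition amounts to normality and the second to having rational singularities \cite{Kovacs}. Bhatt found that the difference disappears in characteristic $p > 0$.

\begin{theorem}[{\cite[Theorem 1.4]{BhattDS}}]
\label{thm:main}
Among noetherian schemes over $\F_p$, the splinters are exactly the derived splinters.
\end{theorem}

He obtained this from a theorem about arbitrary proper morphisms, which we also reprove.

\begin{theorem}[{\cite[Theorem 1.5]{BhattDS}}]
\label{thm:kill}
Suppose that $S$ is a noetherian $\F_p$-scheme and that $f:X \to S$ is proper. For a suitable finite surjection $\pi:Y \to X$, with $g = f \circ \pi$, the pullback $\pi^*$ admits a factorisation
\[ \R f_*\calO_X \xrightarrow{\ s\ } g_*\calO_Y \longrightarrow \R g_*\calO_Y \]
whose second arrow is the canonical one. In particular, $\tau_{\geq 1}(\pi^*) = 0$.
\end{theorem}

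Our proof works with a single sheaf, the absolute integral closure $\calO_X^+$ of $\calO_X$. Every monic additive polynomial $P$ gives an exact sequence of Zariski sheaves
\[ 0 \to \calV \to \calO_X^+ \xrightarrow{\ P\ } \calO_X^+ \to 0 \]
with $\calV$ flasque, so $P$ is injective on the higher cohomology of $\calO_X^+$. If $X$ is proper over a noetherian ring, then every cohomology class is killed by some $P$. Hence $\R f_*\calO_X^+$ is a sheaf. Since $\R f_*\calO_X$ is coherent, its map to this sheaf comes from a finite cover, and both theorems follow.

The proof in \cite{BhattDS} has four stages. Roots of equations are adjoined on open subsets of $X$, and the resulting covers are extended to $X$ by Zariski's main theorem. A calculation with \v{C}ech cocycles then kills one class at a time. The covers found over the affine opens of $S$ are extended and combined. Finally the whole construction is iterated, and a nilpotence lemma for $t$-structures converts vanishing on cohomology sheaves into vanishing in the derived category. Below, the displayed sequence replaces the first three stages, and a standard fact about colimits replaces the fourth. No cover has to be extended or patched, and there is no iteration.

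The other approaches we know of need more theory. In \cite{BhattGrp} the cocycle calculation is replaced by a theorem on the fppf cohomology of finite flat group schemes, which depends on Raynaud's embeddings into abelian schemes and on a lemma of Gabber. The proof in \cite{BhattDiv} uses de Jong's semistable curve fibrations. The mixed characteristic analogue, due to Bhatt and Lurie, uses a Riemann--Hilbert functor (see \cite{BhattCM}). For local rings that are quotients of Gorenstein rings, Ma \cite[\S 5]{Ma} gives a proof starting from the theorem that splinters are Cohen--Macaulay.

Our argument owes its ingredients to this earlier work. Killing a class by means of a monic Frobenius relation is the idea of the ``equational lemma'' of Hochster and Huneke \cite{HH}, and we produce the relation exactly as Huneke and Lyubeznik do in \cite[Lemma 2.2]{HL}. The sequence $0 \to \ker P \to \calO \to \calO \to 0$ of fppf sheaves appears in \cite[\S 5]{BhattGrp}, and the acyclicity of constant Zariski sheaves is the last step of the reductions in \cite[\S 3]{BhattGrp}. Working directly on the absolute integral closure, and returning to finite covers by a limit argument, is the approach of \cite{BhattCM} and \cite{BBLSZ}. The closest statement to our key lemma is \cite[Lemma 4.32]{BhattCM}, an equational lemma for the tilt of an absolute integral closure, proved by \'etale cohomology. What we add is the observation that for $\calO_X^+$ the sequence is already exact on the Zariski site of $X$, and that this leaves only textbook facts between it and the two theorems.

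\subsubsection*{Organisation of this paper}
The standard facts we use are listed in \S\ref{sec:facts}; none of them involves the characteristic. Both theorems are proved in \S\ref{sec:main}. In \S\ref{sec:app} we note that the same sequence gives the equational lemma for local cohomology.

\section{Some facts about noetherian schemes}
\label{sec:facts}

Let $T$ be a noetherian scheme. Write $\D(T)$ for the derived category of all $\calO_T$-modules, and $\D^-_\coh(T)$ for the full subcategory of bounded above complexes with coherent cohomology. All $\Hom$ groups are taken in $\D(T)$, and all sheaves are Zariski sheaves. Besides the usual formalism of derived functors, we use the following.

\begin{enumerate}
\item[(F1)] Flasque abelian sheaves on $T$ have no higher cohomology, and $H^i(T,-)$ commutes with directed colimits of abelian sheaves for all $i \geq 0$ \cite[III.2.5, III.2.9]{Hartshorne}.
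\item[(F2)] A quasi-coherent sheaf on $T$ is the directed union of its coherent subsheaves \cite[9.4.9]{EGA1}.
\item[(F3)] If $f:X \to T$ is proper and $\calF$ is coherent on $X$, then $\R f_*\calF$ is bounded with coherent cohomology. If $T = \Spec(A)$, then each $H^i(X,\calF)$ is a finitely generated $A$-module \cite[1.4.12, 3.2.1, 3.2.3]{EGA3}.
\item[(F4)] The functor $\D^-(\Coh(T)) \to \D^-_\coh(T)$ is an equivalence \cite[Tag 0FDB]{Stacks}.
\end{enumerate}

By (F4), it is enough to construct the maps in Theorems \ref{thm:main} and \ref{thm:kill} in $\D(S)$. It also follows that an object of $\D^-_\coh(T)$ is represented on each affine open by a bounded above complex of finite free modules. In particular, derived pullback along a morphism of noetherian schemes preserves $\D^-_\coh$. The next lemma is well known.

\begin{lemma}
\label{lem:colim}
Let $K \in \D^-_\coh(T)$, and let $\{\calM_\lambda\}$ be a directed system of $\calO_T$-modules. Then the natural map $\colim \Hom(K,\calM_\lambda) \to \Hom(K,\colim \calM_\lambda)$ is bijective.
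\end{lemma}
\begin{proof}
On an affine open, represent $K$ by a bounded above complex $E^\bullet$ of finite free modules. There we have $\calExt^b(K,\calM) = \calH^b(\calHom(E^\bullet,\calM))$ for every module $\calM$, so $\calExt^b(K,-)$ commutes with directed colimits. By (F1), so does each $E_2$-term of the functorial spectral sequence
\[ E_2^{a,b} = H^a(T,\calExt^b(K,\calM)) \Longrightarrow \Hom(K,\calM[a+b]). \]
If $K$ has no cohomology above degree $m$, these terms vanish unless $a \geq 0$ and $b \geq -m$. Thus a fixed finite set of terms contributes to each total degree, and the abutment commutes with directed colimits too.
\end{proof}

\section{The main theorem}
\label{sec:main}

We begin by defining $\calO_X^+$ in a way that allows $X$ to be reducible or non-reduced.

\begin{notation}
\label{not:plus}
Let $X$ be a noetherian scheme, and let $\eta_1,\dots,\eta_r$ be the generic points of its irreducible components. Choose an algebraic closure $L_j$ of the residue field at $\eta_j$. Let $\calL$ be the direct image of the structure sheaf under the affine morphism $\nu:\coprod_j \Spec(L_j) \to X$, so that
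\[ \calL(U) = \prod_{\eta_j \in U} L_j \]
for every open $U \subset X$. For affine $U$, let $\calO_X^+(U)$ be the integral closure of $\calO_X(U)$ in $\calL(U)$. Integral closure commutes with localisation, so this defines a quasi-coherent $\calO_X$-subalgebra $\calO_X^+ \subset \calL$. Its formation commutes with restriction to open subschemes.

The subalgebra generated by a coherent subsheaf of $\calO_X^+$ is integral and of finite type, hence coherent. By (F2), we therefore have a directed union
\[ \calO_X^+ = \colim \calA, \]
where $\calA$ runs through the coherent $\calO_X$-subalgebras of $\calO_X^+$. For each such $\calA$, the morphism $\Spec_X(\calA) \to X$ is finite. It is also surjective: its image is closed, and contains every $\eta_j$ because $\nu$ factors through it.
\end{notation}

A {\em monic additive polynomial} over an $\F_p$-algebra $A$ is a polynomial
\[ P(t) = t^{p^n} + a_{n-1}t^{p^{n-1}} + \dots + a_0 t, \qquad a_k \in A. \]
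On any sheaf of $A$-algebras, $x \mapsto P(x)$ is an endomorphism of the underlying abelian sheaf. It induces the operator $F^n + a_{n-1}F^{n-1} + \dots + a_0$ on cohomology, where $F$ is induced by $x \mapsto x^p$. We call this operator $P$ as well. Here is the key lemma.

\begin{lemma}
\label{lem:key}
Let $X$ be a noetherian scheme over an $\F_p$-algebra $A$, and let $P$ be a monic additive polynomial over $A$. Then $P:\calO_X^+ \to \calO_X^+$ is surjective with flasque kernel. Consequently, $P$ is injective on $H^i(X,\calO_X^+)$ for $i > 0$.
\end{lemma}
\begin{proof}
As each $L_j$ is algebraically closed, $P:\calL(U) \to \calL(U)$ is surjective for every open $U$. Its kernel is
\[ \calV(U) = \prod_{\eta_j \in U} \{x \in L_j : P(x) = 0\}. \]
The restriction maps of the sheaf $\calV$ are projections, so $\calV$ is flasque.

Let $U$ be affine, and let $x \in \calL(U)$ be such that $y = P(x)$ lies in $\calO_X^+(U)$. Then $x$ is a root of the monic polynomial $P(t) - y$ over $\calO_X^+(U)$, so $x \in \calO_X^+(U)$. This shows both that $\calV \subset \calO_X^+$ and that $P$ maps $\calO_X^+(U)$ onto itself. Hence
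\[ 0 \to \calV \to \calO_X^+ \xrightarrow{\ P\ } \calO_X^+ \to 0 \]
is exact. The kernel of $P$ on $H^i(X,\calO_X^+)$ is the image of $H^i(X,\calV)$, which is zero for $i > 0$ by (F1).
\end{proof}

Properness supplies the polynomials to which we apply the lemma.

\begin{proposition}
\label{prop:vanish}
If $S$ is a noetherian $\F_p$-scheme and $f:X \to S$ is proper, then $f_*\calO_X^+ \to \R f_*\calO_X^+$ is an isomorphism.
\end{proposition}
\begin{proof}
It suffices to show that $H^i(X,\calO_X^+) = 0$ for $i > 0$ when $S = \Spec(A)$. By (F1), any class $\alpha$ in this group is the image of some $\beta \in H^i(X,\calA)$, where $\calA \subset \calO_X^+$ is a coherent subalgebra. The $A$-module $H^i(X,\calA)$ is noetherian by (F3), so for some $n$ the class $F^n\beta$ is an $A$-linear combination of $\beta,F\beta,\dots,F^{n-1}\beta$. In other words, $P(\beta) = 0$ for a monic additive polynomial $P$ over $A$. Then $P(\alpha) = 0$, and Lemma \ref{lem:key} gives $\alpha = 0$.
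\end{proof}

It remains to return from $\calO_X^+$ to a finite cover.

\begin{proof}[Proof of Theorem \ref{thm:kill}]
Put $K = \R f_*\calO_X$, which lies in $\D^-_\coh(S)$ by (F3). With $\calA$ as in Notation \ref{not:plus}, there is a commutative square
\[ \xymatrix{
\colim \Hom(K,f_*\calA) \ar[r] \ar[d] & \colim \Hom(K,\R f_*\calA) \ar[d] \\
\Hom(K,f_*\calO_X^+) \ar[r] & \Hom(K,\R f_*\calO_X^+). } \]
The left arrow is bijective by Lemma \ref{lem:colim} on $S$, since $f_*$ commutes with directed colimits by (F1). The right arrow is bijective by Lemma \ref{lem:colim} on $X$, since $\Hom(K,\R f_*(-)) = \Hom(\LL f^*K,-)$. The bottom arrow is bijective by Proposition \ref{prop:vanish}. So the top arrow is bijective.

The maps $u_\calA:K \to \R f_*\calA$ induced by $\calO_X \to \calA$ define an element of the upper right corner. Represent its preimage by a map $s:K \to f_*\calA$. After enlarging $\calA$, the composite of $s$ with $f_*\calA \to \R f_*\calA$ equals $u_\calA$. Let $\pi$ be the finite surjection $Y = \Spec_X(\calA) \to X$. As $\pi$ is affine, we have $g_*\calO_Y = f_*\calA$ and $\R g_*\calO_Y = \R f_*\calA$, and $\pi^*$ is $u_\calA$. This is the required factorisation. The last assertion holds because $\tau_{\geq 1}(g_*\calO_Y) = 0$.
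\end{proof}

The main theorem follows formally, as in \cite{BhattDS}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A finite morphism $f$ is proper and has $\R f_*\calO_X = f_*\calO_X$, so a derived splinter is a splinter.

Now suppose that $S$ is a splinter and that $f:X \to S$ is proper and surjective. Take $Y$, $g$ and $s$ from Theorem \ref{thm:kill}. The morphism $\Spec_S(g_*\calO_Y) \to S$ is finite by (F3), and it is surjective because the surjection $g$ factors through it. Hence the unit $\calO_S \to g_*\calO_Y$ has a retraction $\rho$. The composite
\[ \calO_S \longrightarrow \R f_*\calO_X \xrightarrow{\ s\ } g_*\calO_Y \]
is this unit. Indeed, a morphism between sheaves in $\D(S)$ is determined by its effect on $\calH^0$, and $\calH^0(s) = \calH^0(\pi^*)$. Thus $\rho \circ s$ is a retraction of $\calO_S \to \R f_*\calO_X$.
\end{proof}

\begin{remark}
We did not assume that $S$ is separated, excellent or of finite dimension, nor that $f$ is projective. The injectivity of the top arrow in the square also shows that, once the fields $L_j$ are chosen, the map $s$ is unique up to enlarging $\calA$.
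\end{remark}

\section{Application: The equational lemma}
\label{sec:app}

Lemma \ref{lem:key} does not require properness, and it applies equally to cohomology with supports. It therefore also gives the local statement from which this circle of ideas started.

\begin{proposition}
\label{prop:eq}
Let $X$ be a noetherian scheme over an $\F_p$-algebra $A$, let $Z \subset X$ be closed, and let $i > 0$. If $\alpha \in H^i_Z(X,\calO_X)$ is killed by a monic additive polynomial $P$ over $A$, then there is a finite surjection $\pi:Y \to X$ with $\pi^*\alpha = 0$ in $H^i_{\pi^{-1}(Z)}(Y,\calO_Y)$.
\end{proposition}
\begin{proof}
Apply (F1) to the long exact sequence relating $H^*_Z(X,-)$, $H^*(X,-)$ and $H^*(X \setminus Z,-)$. This shows that $H^i_Z(X,-)$ vanishes on flasque sheaves and commutes with directed colimits. By the first property and Lemma \ref{lem:key}, the operator $P$ is injective on $H^i_Z(X,\calO_X^+)$, so $\alpha$ maps to zero there. By the second, $\alpha$ already maps to zero in $H^i_Z(X,\calA)$ for some coherent subalgebra $\calA \subset \calO_X^+$. Take $Y = \Spec_X(\calA)$.
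\end{proof}

\begin{remark}
If $A$ is noetherian, the hypothesis on $\alpha$ holds whenever $\alpha,F\alpha,F^2\alpha,\dots$ lie in a finitely generated $A$-submodule. For $X = \Spec(A)$ with $A$ a domain, we recover \cite[Lemma 2.2]{HL} in positive degrees. The cocycle calculations of \cite{HL} and \cite{BhattDS} can be read as the long exact sequence of Lemma \ref{lem:key}, written out at a finite level.
\end{remark}

\begin{thebibliography}{BBLSZ23}

\bibitem[BBLSZ23]{BBLSZ}
B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K. Singh, and W.~Zhang.
\newblock Applications of perverse sheaves in commutative algebra.
\newblock arXiv:2308.03155, 2023.

\bibitem[Bha12a]{BhattGrp}
B.~Bhatt.
\newblock Annihilating the cohomology of group schemes.
\newblock {\em Algebra Number Theory}, 6(7):1561--1577, 2012. arXiv:1109.2383.

\bibitem[Bha12b]{BhattDS}
B.~Bhatt.
\newblock Derived splinters in positive characteristic.
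\newblock {\em Compos. Math.}, 148(6):1757--1786, 2012. arXiv:1109.0354.
\newblock Theorems 1.4 and 1.5 are numbered 0.3 and 0.4 in the September 2011 preprint.

\bibitem[Bha15]{BhattDiv}
B.~Bhatt.
\newblock $p$-divisibility for coherent cohomology.
\newblock {\em Forum Math. Sigma}, 3:e15, 2015. arXiv:1204.5831.

\bibitem[Bha20]{BhattCM}
B.~Bhatt.
\newblock Cohen--Macaulayness of absolute integral closures.
\newblock arXiv:2008.08070, 2020.

\bibitem[Gro60]{EGA1}
A.~Grothendieck.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique I.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 4, 1960.

\bibitem[Gro61]{EGA3}
A.~Grothendieck.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 11, 1961.

\bibitem[Har77]{Hartshorne}
R.~Hartshorne.
\newblock {\em Algebraic geometry}.
\newblock Graduate Texts in Mathematics 52, Springer, 1977.

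\bibitem[HH92]{HH}
M.~Hochster and C.~Huneke.
\newblock Infinite integral extensions and big Cohen--Macaulay algebras.
\newblock {\em Ann. of Math. (2)}, 135(1):53--89, 1992.

\bibitem[HL07]{HL}
C.~Huneke and G.~Lyubeznik.
\newblock Absolute integral closure in positive characteristic.
\newblock {\em Adv. Math.}, 210(2):498--504, 2007.

\bibitem[Kov00]{Kovacs}
S.~J. Kov\'acs.
\newblock A characterization of rational singularities.
\newblock {\em Duke Math. J.}, 102(2):187--191, 2000.

\bibitem[Ma18]{Ma}
L.~Ma.
\newblock The vanishing conjecture for maps of Tor and derived splinters.
\newblock {\em J. Eur. Math. Soc.}, 20(2):315--338, 2018. arXiv:1509.04400.

\bibitem[Sta]{Stacks}
The Stacks Project Authors.
\newblock {\em The Stacks Project}.
\newblock \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
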